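# Random Hölder exponents of a Gaussian wavelet series: a short proof by changing binary digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esser, Jaffard and Vedel proved that Gaussian randomization of a lacunary wavelet series can change its Hölder exponent on a set of Hausdorff dimension one. We give a short, self-contained proof. Almost surely, every number in $[0,1]$ can be turned into an exceptional point by changing its binary digits only at a fixed set of positions of arbitrarily small upper density. This forces the exceptional set to have dimension one. The same argument, together with one first-moment estimate, gives all their spectra for this model.

## 1. Results

The Hölder exponent $h_g(x)$ is the supremum of the $h>0$ such that $g(y)-P(y)=O(|y-x|^h)$ as $y\to x$, for some polynomial $P$ of degree less than $h$. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=\sup\emptyset=-\infty$.

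Fix $\alpha>0$, $0<\eta<1$ and an integer $r>\alpha/\eta$. Let $\psi$ generate an $r$-smooth orthonormal wavelet basis of $L^2(\mathbb R)$. Thus $\psi,\psi',\dots,\psi^{(r)}$ decay faster than any power, and the moments of $\psi$ of order less than $r$ vanish.

Let $j_1,j_2,\dots$ be positive integers with $j_{n+1}\ge\lambda j_n$ for some $\lambda>1$. The *sites* of level $n$ are the points of
$$S_n=\Big\{2^{-j_n}\big\lfloor p\,2^{(1-\eta)j_n}\big\rfloor:\ p=0,1,\dots,\lfloor 2^{\eta j_n}\rfloor-1\Big\}.$$
With independent standard Gaussian *multipliers* $\xi_{n,s}$, put
$$f(x)=\sum_n\sum_{s\in S_n}2^{-\alpha j_n}\psi\big(2^{j_n}(x-s)\big),\qquad
X(x)=\sum_n\sum_{s\in S_n}2^{-\alpha j_n}\xi_{n,s}\,\psi\big(2^{j_n}(x-s)\big).$$

**Theorem 1.** *For each fixed $x\in[0,1]$, almost surely $h_X(x)=h_f(x)$. Nevertheless, almost surely,*
$$\dim\{x\in[0,1]:h_X(x)\ne h_f(x)\}=1 .$$

To state the finer result, let
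$$D(u,v)=\Big(1+\frac\eta\alpha\Big)u-v,\qquad
\mathcal R=\Big\{(u,v):\ \alpha\le u\le v\le\frac\alpha\eta,\ \ D(u,v)\ge0\Big\}.$$

**Theorem 2.** *Suppose that $j_{n+1}/j_n\to\infty$. Almost surely, for every set $A\subset\mathbb R^2$,*
$$\dim\{x\in[0,1]:(h_f(x),h_X(x))\in A\}=\sup_{A\cap\mathcal R}D .$$

Taking for $A$ a point or a line gives the following spectra on $[0,1]$.

- The set $\{h_f=u,\ h_X=v\}$ has dimension $D(u,v)$ for $(u,v)\in\mathcal R$.
- The sets $\{h_f=h\}$ and $\{h_X=h\}$ have dimension $\eta h/\alpha$ for $\alpha\le h\le\alpha/\eta$. The supremum is attained at $(h,h)$.
- The set $\{h_X-h_f=H\}$ has dimension $1-(1+\eta/\alpha)H$ for $0\le H\le\min\{\frac{\alpha}{\alpha+\eta},\frac\alpha\eta-\alpha\}$. The supremum is attained at $(\alpha/\eta-H,\alpha/\eta)$.

Outside these ranges the sets are empty.

### Previous work

Ayache [1] constructed continuous Gaussian processes whose pointwise Hölder regularity is random. The model above is due to Esser, Jaffard and Vedel [3], with $j_{n+1}=\lceil e^{j_n}\rceil$. For this sequence, Theorem 1 gives their main theorem [3, Theorem 1.2]. Together with the three items above, it gives all of their summary theorem [3, Theorem 5.15]. I know of no other proof of these results.

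The lower bounds in [3] come from a Cantor set built on a selected, well-separated family of sites, with equal branching at each level. Its branching numbers and gaps are estimated and inserted into Falconer's dimension estimate [4, Example 4.6]. Wavelet leaders are then estimated on this set. For the spectra, [3] also uses the mass transference principle, a large-deviation profile of the leaders, a diagonal argument over a dense set of parameters, and separate arguments for two boundary cases.

### What is new

The contribution is the proof. We move an arbitrary number into the desired level set by overwriting blocks of its digits. The dimension bound is then one minus the upper density of those blocks. This needs no branching counts, gap estimates or dimension theorem for Cantor sets. The exponents come from a single formula, valid at every point, that involves only the nearest site of each level. All parameters, including the boundary values, are treated together, and the other tools listed above are not needed.

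Three small extensions come with the method. Theorem 1 needs only geometric growth of $(j_n)$. Theorem 2 allows arbitrary sets $A$. Every nonempty set in Theorem 2 has packing dimension one (see the final remark).

From [3] I keep the model, the idea of approaching a small multiplier at every level, and the Borel–Cantelli and first-moment ideas behind their Lemma 5.5 and Proposition 3.10. No result of [3] is assumed. Lemma 1 below is a variant of the classical computation for sets defined by digit restrictions [2, §§1.3–1.4].

Like [3], we use Jaffard's classical criterion [5]. Its standard proof is included in the appendix.

**Wavelet criterion.** *Let $g(y)=\sum_{j\ge0}\sum_{0\le k<2^j}c_{j,k}\psi(2^jy-k)$, where $c_{j,k}=O(2^{-\gamma j})$ for some $\gamma>0$. For $x\in[0,1]$ and $0<h<r$, consider the condition*
$$c_{j,k}=O\big((2^{-j}+|x-k2^{-j}|)^h\big)\quad\text{uniformly in }j,k. \tag{W}$$
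*If (W) holds, then $h_g(x)\ge h$. If it fails, then $h_g(x)\le h$.*

## 2. Three lemmas

Dyadic intervals are closed and contained in $[0,1]$. The first $m$ digits of a binary expansion specify one of length $2^{-m}$. For a set $B$ of positive integers, let
$$\overline d(B)=\limsup_{m\to\infty}\frac{\#(B\cap[1,m])}{m}.$$

**Lemma 1 (changing digits).** *Let $E\subset[0,1]$. Suppose that every binary sequence agrees, at all positions outside $B$, with a binary expansion of some point of $E$. Then $\dim E\ge1-\overline d(B)$.*

*Proof.* The set $E$ is nonempty, so we may assume $\overline d(B)<1$. Fix $0<\sigma<1-\overline d(B)$. For large $m$, at least $\sigma m$ of the first $m$ positions lie outside $B$.

Let $U$ be a short interval, with $2^{-m-1}\le|U|<2^{-m}$. The expansions of its points have at most two different prefixes of length $m$. A sequence of fair coin tosses agrees outside $B$ with one of these prefixes with probability at most $2\cdot2^{-\sigma m}\le4|U|^\sigma$.

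If short intervals $U_i$ cover $E$, the corresponding events cover all sequences. Hence $\sum_i|U_i|^\sigma\ge1/4$, and $\dim E\ge\sigma$. ∎

The site of index $p$ lies within $2^{-j_n}$ of $p2^{-\eta j_n}$. Hence every closed interval $I\subset[0,1]$ contains at least $2^{\eta j_n}|I|-3$ sites of level $n$. Also, for large $n$,
$$\text{distinct sites of level $n$ are at least }\tfrac12\,2^{-\eta j_n}\text{ apart.} \tag{1}$$
Put $\ell_n=\lfloor\eta j_n-\sqrt{j_n}\rfloor$.

**Lemma 2 (the multipliers).** *Almost surely, for all large $n$:*

*(a) $|\xi_{n,s}|\le j_n$ for all $s\in S_n$;*

*(b) for every integer $q\in[0,\ell_n]$, every dyadic interval of length $2^{q-\ell_n}$ contains a site $s\in S_n$ with $2^{-q-1}\le|\xi_{n,s}|\le2^{-q}$.*

*Proof.* Write $j=j_n$. Statement (a) fails with probability at most $2^{j+1}e^{-j^2/2}$.

For large $j$, an interval in (b) contains at least $2^{q+\sqrt j-1}$ sites. Independently, each has a multiplier in the required range with probability at least $2^{-q}/5$. There are fewer than $2^{j+1}$ intervals, counting all values of $q$. So (b) fails with probability at most $2^{j+1}\exp(-2^{\sqrt j}/10)$.

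Both bounds are summable in $j$, and the Borel–Cantelli lemma applies. ∎

From now on we work on the almost sure event on which Lemma 2 holds and no multiplier vanishes.

For $x\in[0,1]$, let $s_n(x)$ be the site of level $n$ nearest to $x$, taking the left one in case of a tie. Define $\delta_n(x)$ and $\beta_n(x)$ by
$$2^{-j_n}+|x-s_n(x)|=2^{-\delta_n(x)j_n},\qquad |\xi_{n,s_n(x)}|=2^{-\beta_n(x)j_n}.$$
The nearest site is at distance $O(2^{-\eta j_n})$. This and Lemma 2(a) give
$$\eta-o(1)\le\delta_n(x)\le1,\qquad\beta_n(x)\ge-o(1). \tag{2}$$

**Lemma 3 (the nearest site decides).** *For every $x\in[0,1]$,*
$$h_f(x)=\liminf_{n\to\infty}\frac{\alpha}{\delta_n(x)},\qquad
h_X(x)=\min\Big\{\frac\alpha\eta,\ \liminf_{n\to\infty}\frac{\alpha+\beta_n(x)}{\delta_n(x)}\Big\}.$$

*Proof.* By Lemma 2(a), the wavelet criterion applies to $X$. Condition (W) reads
$$2^{-\alpha j_n}|\xi_{n,s}|=O\big((2^{-j_n}+|x-s|)^h\big),$$
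and only large $n$ matter.

If $h>\alpha/\eta$, it fails. Indeed, Lemma 2(b) with $q=0$ gives a site with $|\xi_{n,s}|\ge1/2$ within $2^{-\ell_n}$ of $x$, and $\ell_n/j_n\to\eta$.

If $h<\alpha/\eta$, it holds for all sites $s\ne s_n(x)$. Indeed, they satisfy $|\xi_{n,s}|\le j_n$ and, by (1), $|x-s|\ge\frac14 2^{-\eta j_n}$.

For $s=s_n(x)$, it says that $2^{(h\delta_n(x)-\alpha-\beta_n(x))j_n}$ is bounded. By (2), this is true if $h<\liminf(\alpha+\beta_n(x))/\delta_n(x)$, and false if $h$ exceeds this lower limit.

This proves the formula for $X$. The same argument with all multipliers equal to $1$ gives the formula for $f$, where the minimum with $\alpha/\eta$ is redundant by (2). ∎

## 3. Proof of Theorem 1

The digits just before position $\ell_n$ let us choose the size of the nearest multiplier. The digits after it let us choose the distance to its site.

**Proposition 4.** *Let $q_n$ and $b_n$ be integers with $q_n/j_n\to\beta$ and $b_n/j_n\to\delta\le1$. Put $a_n=\ell_n-q_n$, and suppose that for all large $n$*
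$$q_n\ge0,\qquad b_n\ge\eta j_n+4,\qquad a_n\ge b_{n-1}. \tag{3}$$
*Let $B$ be the union of the blocks $\{a_n+1,\dots,b_n\}$ over these $n$. Then*
$$\dim\Big\{x\in[0,1]:\ h_f(x)=\frac\alpha\delta,\ \ h_X(x)=\min\Big(\frac\alpha\eta,\frac{\alpha+\beta}\delta\Big)\Big\}\ \ge\ 1-\overline d(B).$$

*Proof.* Start with any binary sequence, and do the following for each large $n$ in turn.

The current first $a_n$ digits specify a dyadic interval $I$. By Lemma 2(b), it contains a site $s\in S_n$ with $2^{-q_n-1}\le|\xi_{n,s}|\le2^{-q_n}$. Split $I$ into dyadic intervals of length $2^{-b_n}$; there are at least $16$. Take one that contains $s$, and move two intervals to the left or to the right, staying in $I$. Overwrite the digits $a_n+1,\dots,b_n$ so that the first $b_n$ digits specify the interval reached.

Later steps leave these $b_n$ digits unchanged. So the number $x$ represented by the final sequence satisfies
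$$2^{-b_n}\le|x-s|\le3\cdot2^{-b_n}<\tfrac14\,2^{-\eta j_n}.$$
By (1), $s=s_n(x)$. Hence $\beta_n(x)\to\beta$ and $\delta_n(x)\to\delta$, and Lemma 3 gives the stated exponents at $x$. Only digits in $B$ were changed, so Lemma 1 applies. ∎

The ratio $\#(B\cap[1,m])/m$ rises along each block and falls between blocks. Therefore
$$\overline d(B)=\limsup_{n\to\infty}\frac1{b_n}\sum_{i\le n}(b_i-a_i), \tag{4}$$
where finitely many initial terms are irrelevant.

*Proof of Theorem 1.* Let $\varepsilon>0$ be so small that $\eta+\varepsilon<\min\{1,\lambda(\eta-\varepsilon)\}$. Take
$$q_n=\lfloor\varepsilon j_n\rfloor,\qquad b_n=\lfloor(\eta+\varepsilon)j_n\rfloor .$$
Then $a_n/j_n\to\eta-\varepsilon$, so (3) holds for large $n$. The points given by Proposition 4 satisfy
$$h_f(x)=\frac{\alpha}{\eta+\varepsilon}<\min\Big\{\frac\alpha\eta,\frac{\alpha+\varepsilon}{\eta+\varepsilon}\Big\}=h_X(x).$$
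For large $i$ we have $b_i-a_i\le3\varepsilon j_i$, and $\sum_{i\le n}j_i\le\lambda j_n/(\lambda-1)$. By (4),
$$\dim\{x\in[0,1]:h_X(x)\ne h_f(x)\}\ge1-\frac{3\lambda\varepsilon}{(\lambda-1)\eta}.$$
Letting $\varepsilon\to0$ shows that the dimension is one.

Finally, fix $x$. The site $s_n(x)$ is deterministic, so $\mathbb P(|\xi_{n,s_n(x)}|<j_n^{-2})\le j_n^{-2}$. By Borel–Cantelli and (2), almost surely $\beta_n(x)\to0$. Lemma 3 then gives $h_X(x)=h_f(x)$. ∎

## 4. Proof of Theorem 2

**Lower bound.** Let $(u,v)\in\mathcal R$, and put $\delta=\alpha/u$ and $\beta=\delta v-\alpha$. Then
$$\eta\le\delta\le1,\qquad0\le\beta\le\eta,\qquad D(u,v)=\frac{\eta-\beta}{\delta}.$$
Let $w_n=\lceil\sqrt{j_{n-1}j_n}\,\rceil$, so that $j_{n-1}=o(w_n)$ and $w_n=o(j_n)$. Take
$$q_n=\min\{\lfloor\beta j_n\rfloor,\ \ell_n-w_n\},\qquad b_n=\lceil\delta j_n\rceil+4 .$$
Then $q_n/j_n\to\beta$ and $a_n\ge w_n$, so (3) holds for large $n$.

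The blocks before the $n$-th have total length at most $b_{n-1}=o(b_n)$. So (4) gives
$$1-\overline d(B)=\lim_{n\to\infty}\frac{a_n}{b_n}=\frac{\eta-\beta}{\delta}.$$
By Proposition 4, $\dim\{h_f=u,\ h_X=v\}\ge D(u,v)$. This holds for all $(u,v)\in\mathcal R$ on one almost sure event, which gives the lower bound for every $A$.

**Upper bound.** Fix rationals $u,v>0$, and let
$$E_{u,v}=\{x\in[0,1]:h_f(x)<u,\ h_X(x)>v\},\qquad\rho_n=2^{-\alpha j_n/u}.$$
If $x\in E_{u,v}$, Lemma 3 gives infinitely many $n$ with $\delta_n(x)>\alpha/u$ and $\alpha+\beta_n(x)>v\delta_n(x)$. For these $n$,
$$|x-s_n(x)|<\rho_n,\qquad|\xi_{n,s_n(x)}|<\rho_n^{\,v-u}. \tag{5}$$

Let $N_n$ be the number of sites $s\in S_n$ with $|\xi_{n,s}|<\rho_n^{\,v-u}$. Since $\mathbb P(|\xi_{n,s}|<t)\le t$ for all $t>0$,
$$\mathbb E N_n\le2^{\eta j_n}\rho_n^{\,v-u}=\rho_n^{-D(u,v)}.$$
By Markov's inequality and Borel–Cantelli, almost surely $N_n\le n^2\rho_n^{-D(u,v)}$ for large $n$. We may assume this for all rational pairs. Then $\sum_nN_n\rho_n^\sigma<\infty$ whenever $\sigma>D(u,v)$.

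By (5), for every $m$ the set $E_{u,v}$ is covered by the union, over $n\ge m$, of $N_n$ intervals of length $2\rho_n$. Hence $\dim E_{u,v}\le D(u,v)$. If $D(u,v)<0$, then $N_n=0$ for large $n$, so $E_{u,v}$ is empty.

Every $x$ with $D(h_f(x),h_X(x))<\sigma$ belongs to some $E_{u,v}$ with $u,v$ rational and $D(u,v)<\sigma$. Therefore the set
$$\{x\in[0,1]:D(h_f(x),h_X(x))<\sigma\}$$
is empty for $\sigma=0$, and has dimension at most $\sigma$ for every $\sigma>0$.

Lemma 3 and (2) also give $\alpha\le h_f\le h_X\le\alpha/\eta$. So $(h_f(x),h_X(x))\in\mathcal R$ for all $x\in[0,1]$, which settles the case $A\cap\mathcal R=\emptyset$. Otherwise, let $\sigma$ decrease to $\sup_{A\cap\mathcal R}D$. ∎

**Remark (packing dimension).** Every level set $E=\{h_f=u,\ h_X=v\}$ with $(u,v)\in\mathcal R$ has packing dimension one, even when $D(u,v)=0$.

Indeed, for the blocks used above, $\#(B\cap[1,m])=o(m)$ along $m=a_n$. Suppose that $F\subset[0,1]$ has upper box dimension less than one. Then for some $c>0$ and all large $m$, its points have at most $2^{(1-c)m}$ prefixes of length $m$. Along $m=a_n$, a coin-tossing sequence agrees outside $B$ with one of them with probability at most $2^{-cm+o(m)}$.

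So the sequences that agree outside $B$ with an expansion of a point of $F$ form a null set. Every sequence agrees outside $B$ with an expansion of a point of $E$, so countably many such sets $F$ cannot cover $E$. The claim follows, since packing dimension is the infimum, over countable covers, of the supremum of the upper box dimensions of the pieces [4, Chapter 3].

## Appendix: the standard proof of the wavelet criterion

Put $g_j(y)=\sum_kc_{j,k}\psi(2^jy-k)$. The decay of $\psi$ gives $\|g_j\|_\infty=O(2^{-\gamma j})$, so $g=\sum_jg_j$ converges uniformly and is bounded.

Suppose that $h_g(x)>h$. Since $g$ is bounded, $|g(y)-P(y)|\le C|y-x|^h$ on all of $\mathbb R$, for some polynomial $P$ of degree at most $h$. Orthogonality and the vanishing moments give
$$|c_{j,k}|=\Big|\int(g-P)\big(2^{-j}(k+z)\big)\psi(z)\,dz\Big|
\le C\big(2^{-j}+|x-k2^{-j}|\big)^h\int(1+|z|)^h|\psi(z)|\,dz .$$
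So (W) holds.

Conversely, assume (W). It persists when $h$ is decreased, so it suffices to treat $m<h<m+1\le r$ with $m$ an integer. We have
$$2^{-j}+|x-k2^{-j}|\le(2^{-j}+|y-x|)(1+|2^jy-k|),$$
so the decay of $\psi$ and its derivatives gives
$$|g_j^{(i)}(y)|\le C\,2^{ij}(2^{-j}+|y-x|)^h\qquad(0\le i\le r).$$

Let $T_j$ be the Taylor polynomial of order $m$ of $g_j$ at $x$. Its $i$-th coefficient is $O(2^{(i-h)j})$, so $P=\sum_jT_j$ converges. Let $\rho=|y-x|\in(0,1/2)$. Taylor's formula and summation of geometric series give
$$\sum_{2^{-j}\ge\rho}|g_j(y)-T_j(y)|\le C\rho^{m+1}\sum_{2^{-j}\ge\rho}2^{(m+1-h)j}=O(\rho^h),$$
$$\sum_{2^{-j}<\rho}|T_j(y)|\le C\sum_{i=0}^m\rho^i\sum_{2^{-j}<\rho}2^{(i-h)j}=O(\rho^h),$$
$$\sum_{2^{-j}<\rho}|g_j(y)|\le C\sum_{j\ge0}\min\{\rho^h,2^{-\gamma j}\}=O\big(\rho^h\log(1/\rho)\big).$$
Thus $g(y)-P(y)=O(\rho^h\log(1/\rho))$, and $h_g(x)\ge h$. ∎

## References

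[1] A. Ayache, *Continuous Gaussian multifractional processes with random pointwise Hölder regularity*, J. Theoret. Probab. 26 (2013), 72–93.

[2] C. J. Bishop and Y. Peres, *Fractals in Probability and Analysis*, Cambridge University Press, 2017.

[3] C. Esser, S. Jaffard and B. Vedel, *Gaussian processes with random pointwise regularity*, arXiv:2611.16465 (2026).

[4] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed., Wiley, 2003.

[5] S. Jaffard, *Pointwise smoothness, two-microlocalization and wavelet coefficients*, Publ. Mat. 35 (1991), 155–168.
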